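\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\mpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
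\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Differential forms and semi-homogeneous presentations]
{Differential forms and semi-homogeneous presentations
of stable sheaves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yanagida and Yoshioka found a numerical criterion for a general stable sheaf
on an abelian surface of Picard number one to have a semi-homogeneous
presentation, and they proved Mukai's conjecture on the type of this
presentation. We give a short proof of both theorems. Its main step is a
computation in one tangent space, using the one-forms and two-forms defined by
the Chern character of a family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

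The subject of this paper is the construction of stable sheaves on an abelian
surface $X$ out of \emph{semi-homogeneous sheaves}. Assume $\NS(X)=\bbZ H$, and
let $v$ be a positive Mukai vector with $\mpr{v^2}=2\ell>0$. A \emph{numerical
solution} of $v$ is an expression
\[
v=\pm(\ell_2v_2-\ell_1v_1),\qquad
\{\ell_1,\ell_2\}=\{1,\ell\},\qquad \mpr{v_1,v_2}=-1,
\]
in terms of positive isotropic vectors. A \emph{semi-homogeneous presentation}
realizes such an expression by writing a sheaf as the kernel of a surjection,
or the cokernel of an injection, between semi-homogeneous sheaves with vectors
$\ell_1v_1$ and $\ell_2v_2$ (Definition~\ref{dfn:sol}). We reprove the main
theorem of Yanagida and Yoshioka \cite[Theorem 3.6]{YY1}.

\begin{thm*}[Theorem~\ref{thm:main}]
If $v$ has two or more numerical solutions, a general sheaf in $M_X^H(v)$
admits a kernel presentation and a cokernel presentation. If $v$ has exactly
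one, a general sheaf admits one of the two. These presentations are unique.
\end{thm*}

The same argument gives their solution \cite[Theorem 5.2]{YY1} of a conjecture
of Mukai \cite[Conjecture $1'$]{M2}.

\begin{thm*}[Theorem~\ref{thm:mukai}]
Choose a numerical solution for which the vector of multiplicity $\ell$ has
least rank. Then a general homomorphism of this type is injective or
surjective, its cokernel or kernel is stable, and a general sheaf in $M_X^H(v)$
is obtained in this way.
\end{thm*}

If several solutions have least rank, any of them may be chosen, except that
one choice must be avoided when $(H^2)=2$ and $v=e^{dH}(2,0,-1)$. That choice
is not the one made in \cite{YY1}, and the statement is false for it
(Remark~\ref{rmk:tie}).

The proofs in \cite{YY1} rest on Yoshioka's description of the Fourier-Mukai
transform of a general stable sheaf \cite[\S\,3]{Y2}, which in turn uses
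\cite[Theorem 4.14]{Y1}. It requires parameter spaces of $2$-extensions, the
structure of the stack of Harder-Narasimhan filtrations, the dimension of the
stack of semi-homogeneous sheaves, and an iteration of contravariant
Fourier-Mukai transforms. Numerical solutions were later interpreted as
codimension $0$ walls for Bridgeland stability \cite{MYY,YY2}. That approach
needs the theory of stability conditions and a classification of the walls. It
is also the source of the recent resolution of the ideal of a point in
\cite{It}.

We use none of these results. Let $V$ be a general simple complex attached to a
numerical solution, and let $A_1,\dots,A_k$ be the Harder-Narasimhan factors of
its cohomology sheaves. Our main observation is that the Kodaira-Spencer maps
of the factors give an isomorphism
\begin{equation}\label{eq:intro}
\Ext^1(V,V)\cong\bigoplus_{i=1}^k\Ext^1(A_i,A_i).
\end{equation}
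The map is injective because Mukai's symplectic form is a component of the
Chern character, and is therefore additive. It is then bijective by an
elementary inequality of Mukai. Each summand accounts for at least two global
one-forms on the parameter space, and there are only four. So either $V$ is a
shifted stable sheaf, or it has two semi-homogeneous factors. In the second
case the rank of the symplectic form shows that the factors form another
numerical solution.

Several ideas come from earlier work. Bounding the number of factors by the
irregularity $4$ is Yoshioka's idea \cite{Y1,Y2}; he carries it out with
Albanese maps. Bounding a dimension by the rank of an additive two-form is
Mumford's argument for zero-cycles \cite{Mu}. Propositions~\ref{prop:unique}
and \ref{prop:family}, the descent from one solution to another, and the slope
estimate in \S\,\ref{sec:mukai} are adapted from \cite{YY1}, and we include
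their proofs. The reflection in \S\S\,\ref{subsec:proof} is the numerical form
of the contravariant transforms of \cite{Y2,YY1}. Our contribution is the use of
\eqref{eq:intro} and of the forms of the factors in place of all the auxiliary
moduli spaces and stacks.

In \S\,\ref{sec:prelim} we state the classical results that we quote and prove
two lemmas on self-extensions. The definitions, the uniqueness and the main
theorem are in \S\,\ref{sec:presen}. We prove the theorem in
\S\,\ref{sec:complex} and deduce Mukai's conjecture in \S\,\ref{sec:mukai}.

\begin{nota}
Throughout, $X$ is a complex abelian surface with $\NS(X)=\bbZ H$, where $H$ is
ample and $(H^2)=2n$. We write $\bfD(X)$ for its bounded derived category. A
complex $[E_1\to E_2]$ lies in degrees $-1$ and $0$. It is \emph{simple} if its
endomorphisms in $\bfD(X)$ are the scalars. Stability means Gieseker-Simpson
stability, and $M_X^H(v)$ is the moduli space of stable sheaves with Mukai
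vector $v$.
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Mukai vectors and stable sheaves}

The Mukai vector of $E\in\bfD(X)$ is $v(E)=\ch(E)=(r,dH,a)$. The pairing
\[
\mpr{(r,dH,a),(r',d'H,a')}=2ndd'-ra'-r'a
\]
satisfies $\mpr{v(E),v(F)}=-\chi(E,F)$. A non-zero vector is \emph{positive} if
the first non-zero number among $r,d,a$ is positive. Its slope is then
$\mu=d/r$, read as $+\infty$ when $r=0$.

A positive isotropic vector has the form $re^{\mu H}$ or $(0,0,a)$, and
\begin{equation}\label{eq:pair}
\mpr{re^{\mu H},r'e^{\mu'H}}=-nrr'(\mu-\mu')^2,\qquad
\mpr{re^{\mu H},(0,0,a)}=-ra.
\end{equation}
So two such vectors have non-positive pairing, which is zero exactly when their
slopes agree. If the slopes differ, the plane spanned by the two vectors
contains no third isotropic line.

The Hilbert polynomial determines the Mukai vector. Hence the stable factors of
a semi-stable sheaf have proportional Mukai vectors, and a semi-stable sheaf
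with primitive Mukai vector is stable.

\begin{fact}[{\cite{M3}, \cite[Theorem 4.1]{KLS}}]\label{fact:moduli}
Let $v$ be positive and primitive with $\mpr{v^2}>0$. If $M_X^H(v)$ is not
empty, it is smooth and irreducible of dimension $\mpr{v^2}+2$.
\end{fact}

\subsection{Semi-homogeneous sheaves}

On $X$, the \emph{semi-homogeneous} sheaves are the semi-stable sheaves with
isotropic Mukai vector. The reader may take this as the definition.

\begin{fact}[\cite{M1,M4,Br,Or}]\label{fact:semihom}
\leavevmode
\begin{enumerate}
\item If $E$ and $F$ are semi-homogeneous and $\mu(E)<\mu(F)$, then
$\Ext^p(E,F)=0$ for $p\ne0$. Dually, $\Ext^p(F,E)=0$ for $p\ne2$.
\item Let $u$ be positive, primitive and isotropic. Then $Y=M_X^H(u)$ is an
abelian surface. The semi-stable sheaves with vector $ku$ are the successive
extensions of $k$ sheaves $U_y$, $y\in Y$, where $U_y$ denotes the sheaf
corresponding to $y$.
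\item If moreover $\mpr{u,w}=-1$ for some Mukai vector $w$, then there is a
universal family on $Y\times X$. It defines an equivalence
$\Phi\colon\bfD(Y)\to\bfD(X)$ with $\Phi(\bbC_y)=U_y$.
\end{enumerate}
\end{fact}

\subsection{Differential forms attached to a family}

For Atiyah classes, traces and Kodaira-Spencer maps of complexes, see
\cite[\S\S\,10.1 and 10.3]{HL}. We normalize the Atiyah class so that
$\ch=\tr\exp(\at)$ in Hodge cohomology. Fix $H^2(X,\calO_X)\cong\bbC$ and put
$B=H^1(X,\calO_X)\oplus H^2(X,\Omega_X^1)$. For $A\in\bfD(X)$ we have the
semiregularity map of \cite{BF},
\[
\tau_A\colon\Ext^1(A,A)\to B,\qquad
e\mapsto\bigl(\tr(e),\ \tr(e\cdot\at(A))\bigr).
\]

Let $S$ be a smooth variety and $\calE\in\bfD(S\times X)$. Denote by $\calE_s$
the derived fiber over $s\in S$, and by
$\kappa\colon T_sS\to\Ext^1(\calE_s,\calE_s)$ the Kodaira-Spencer map. Consider
the K\"unneth projections
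\[
H^p(S\times X,\Omega^p_{S\times X})\to
H^0(S,\Omega_S^j)\otimes H^p(X,\Omega_X^{p-j}).
\]
Applying them to $\ch_p(\calE)$, first for $(p,j)=(2,2)$ and then for
$(p,j)=(1,1),(2,1)$, we obtain regular forms
\[
\omega(\calE)\in H^0(S,\Omega_S^2),\qquad
\alpha(\calE)\in H^0(S,\Omega_S^1)\otimes B.
\]
Like the Chern character, they are \emph{additive in exact triangles} and
commute with pull-back. The restriction of $\at(\calE)$ to $\{s\}\times X$ is
$\kappa+\at(\calE_s)$. Therefore, up to universal signs,
\begin{equation}\label{eq:forms}
\omega(\calE)(\xi,\xi')=\tr\bigl(\kappa(\xi)\kappa(\xi')\bigr),\qquad
\alpha(\calE)(\xi)=\tau_{\calE_s}(\kappa(\xi))
\end{equation}
for $\xi,\xi'\in T_sS$. The form $\omega$ is Mukai's two-form \cite{M3}. By
Serre duality it is non-degenerate wherever $\kappa$ is bijective.

\subsection{Two lemmas on self-extensions}

The first lemma is an infinitesimal counterpart of the estimate for Albanese
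maps used in \cite{Y2}.

\begin{lem}\label{lem:tau}
If $v(A)\ne0$, then $\tau_A$ has rank at least $2$. If $\mpr{v(A)^2}\ne0$, it
has rank $4$.
\end{lem}

\begin{proof}
Write $\ch(A)=(r,c_1,\ch_2)$. Take $\eta\in H^1(X,\calO_X)$ and
$t\in H^0(X,T_X)$, and let $\iota_t$ be contraction with $t$. It is a
derivation and commutes with the trace, so
\[
\tau_A\bigl(\eta\cdot\id_A+\iota_t\at(A)\bigr)
=(r\eta+\iota_tc_1,\ \eta c_1+\iota_t\ch_2).
\]
Suppose that this vanishes. Then
\[
\iota_t(c_1^2-2r\ch_2)=-2r\eta c_1+2r\eta c_1=0.
\]
The class $c_1^2-2r\ch_2$ is $\mpr{v(A)^2}$ times the class of a point. If it is
non-zero, we get $t=0$ and then $r\eta=\eta c_1=0$. Either $r\ne0$ or $c_1$ is a
non-zero multiple of $H$, so $\eta=0$. Thus the rank is $4$.

Let $v(A)$ be isotropic and non-zero. If $r\ne0$, varying $\eta$ alone gives
rank $2$. If $r=0$, then $c_1=0$ and $\ch_2\ne0$, and varying $t$ alone gives
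rank $2$.
\end{proof}

The second is a form of Mukai's lemma \cite[\S\,2]{M4}.

\begin{lem}\label{lem:mukai}
Let $0=V_0\subset\dots\subset V_k=V$ be a filtration of a bounded complex on
$X$, and put $A_i=V_i/V_{i-1}$. If $\Hom(A_i,A_j)=0$ in $\bfD(X)$ for all $i<j$,
then
\[
\sum_i\dim\Ext^1(A_i,A_i)\le\dim\Ext^1(V,V).
\]
\end{lem}

\begin{proof}
The filtration gives a spectral sequence
\[
E_1^{p,q}=\bigoplus_i\Ext^{p+q}(A_i,A_{i-p})\Longrightarrow\Ext^{p+q}(V,V).
\]
Differentials into position $(0,1)$ start from subquotients of sums of the
groups $\Hom(A_i,A_j)$ with $i<j$. Differentials out of it end in subquotients
of sums of the groups $\Ext^2(A_j,A_i)=\Hom(A_i,A_j)^*$ with $i<j$. All these
groups vanish. Hence $E_\infty^{0,1}=\bigoplus_i\Ext^1(A_i,A_i)$.
\end{proof}

\section{Semi-homogeneous presentations}\label{sec:presen}

From now on $v$ is a Mukai vector with $\ell=\mpr{v^2}/2>0$. Exactly one of
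$\pm v$ is positive, and only that one can be the vector of a sheaf. The two
have the same numerical solutions, so we assume that $v$ is positive.

\subsection{Definitions and uniqueness}

\begin{dfn}[\cite{YY1}]\label{dfn:sol}
A \emph{numerical solution} $\sigma=(v_1,v_2,\ell_1,\ell_2)$ of $v$ consists of
positive primitive isotropic vectors $v_i$ and positive integers $\ell_i$ with
\[
\ell_2v_2-\ell_1v_1=\ep v,\quad \mpr{v_1,v_2}=-1,\quad
(\ell_1-1)(\ell_2-1)=0,\quad \mu(v_1)<\mu(v_2).
\]
Here $\ep=\pm1$, and we call it the \emph{sign} of $\sigma$. A \emph{complex of
type $\sigma$} is a complex $[E_1\xrightarrow{f}E_2]$ of semi-homogeneous
sheaves with $v(E_i)=\ell_iv_i$. If $f$ is surjective, the complex is a
\emph{kernel presentation} of $\Ker f$, and $\ep=-1$. If $f$ is injective, it is
a \emph{cokernel presentation} of $\Coker f$, and $\ep=1$.
\end{dfn}

For a presentation the condition on slopes is automatic, because $f\ne0$. Every
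solution satisfies
\begin{equation}\label{eq:basic}
\ell_1\ell_2=\ell,\qquad \mpr{v_1,\ep v}=-\ell_2,\qquad \mpr{v_2,\ep v}=\ell_1.
\end{equation}
In particular $v$ is primitive if it has a solution. Moreover \emph{two
solutions with a common vector are equal}. Indeed, that vector and $v$ span a
plane with only two isotropic lines.

\begin{prop}\label{prop:unique}
Suppose that $V\in\bfD(X)$ is isomorphic to a complex $[E_1\to E_2]$ of type
$\sigma$ and to a complex $[E_1'\to E_2']$ of type $\sigma'$. Then $\id_V$
extends to an isomorphism between the triangles $E_1\to E_2\to V$ and
$E_1'\to E_2'\to V$, and $\sigma=\sigma'$. In particular, up to isomorphism a
sheaf has at most one presentation of each kind.
\end{prop}

\begin{proof}
Since $v(E_1')=v(E_2')-v(E_2)+v(E_1)$, we have
\[
\mpr{v(E_2),v(E_1')}=\mpr{v(E_2),v(E_2')}-\ell<0.
\]
So $E_2$ and $E_1'$ have different slopes, and $\Ext^1(E_2,E_1')=0$ by
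Fact~\ref{fact:semihom}~(1). Hence $E_2\to V$ lifts to $g\colon E_2\to E_2'$.
Symmetrically, $E_2'\to V$ lifts to $g'\colon E_2'\to E_2$. The map $g'g-\id$
factors through $E_1$, and it vanishes because $\Hom(E_2,E_1)=0$. Likewise
$gg'=\id$. Now complete $g$ and $\id_V$ to an isomorphism of triangles.
\end{proof}

\subsection{The numerical criterion}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $v$ has at least two numerical solutions, then a general sheaf in
$M_X^H(v)$ admits both a kernel presentation and a cokernel presentation.
\item If $v$ has exactly one numerical solution, then a general sheaf in
$M_X^H(v)$ admits a kernel or a cokernel presentation, according to the sign
of the solution.
\end{enumerate}
In both cases each presentation is unique.
\end{thm}

We prove this in \S\S\,\ref{subsec:proof}, after describing the general complex
of a given type.

\section{Simple complexes attached to a numerical solution}\label{sec:complex}

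For a numerical solution $\sigma=(v_1,v_2,\ell_1,\ell_2)$, let
$\frakM^+(\sigma)$ be the set of isomorphism classes in $\bfD(X)$ of simple
complexes of type $\sigma$.

\subsection{The parameter space}

\begin{prop}\label{prop:family}
There are a smooth irreducible projective variety $M$ and an object
$\calV\in\bfD(M\times X)$ with the following properties.
\begin{enumerate}
\item The map $s\mapsto\calV_s$ is a bijection from $M$ to $\frakM^+(\sigma)$.
\item The Kodaira-Spencer map of $\calV$ is bijective at every point.
\item $\dim M=2\ell+2$ and $\dim H^0(M,\Omega_M^1)\le4$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $(u,w)=(v_2,v_1)$ if $\ell_2=\ell$, and $(u,w)=(v_1,v_2)$ otherwise. Take
$Y=M_X^H(u)$ and $\Phi$ from Fact~\ref{fact:semihom}. Let $\Theta$ be $\Phi$ in
the first case, and the anti-equivalence $\Phi((-)^\vee[2])$ in the second, where
$\vee$ is the derived dual. In both cases $\Theta(\bbC_y)=U_y$. So $\Theta$
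matches the sheaves of length $\ell$ on $Y$ with the semi-homogeneous sheaves
with vector $\ell u$.

For $F\in M_X^H(w)$ put $L=\Theta^{-1}(F)$. The group $\Ext^p(L,\bbC_y)$ is
$\Ext^p(F,U_y)$ in the first case and $\Ext^p(U_y,F)$ in the second. By
Fact~\ref{fact:semihom}~(1) and $\mpr{u,w}=-1$, it is $\bbC$ for $p=0$ and zero
otherwise, for every $y$. Thus $L$ is a line bundle. Transforming the universal
family gives an injective morphism $M_X^H(w)\to\Pic(Y)$. Its source is an
abelian surface, so its image is a component $P$ of $\Pic(Y)$.

Up to a fixed shift, the complexes of type $\sigma$ are therefore the images
under $\Theta$ of the complexes $C=[L\xrightarrow{g}T]$, with $L\in P$ and $T$
of length $\ell$. If $g$ is surjective, then $C\cong L\otimes I_Z[1]$ with
$Z\in\Hilb^\ell(Y)$, and $C$ is simple. Otherwise there is a non-zero composite
$\theta\colon T\to\bbC_y\to T$ with $\theta g=0$. The endomorphism $(0,\theta)$
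of $C$ vanishes on $\Ker g\ne0$. It is non-zero, because $\Hom(T,L)=0$ makes
$\Hom(T,T)\to\Hom(T,C)$ injective. So $C$ is not simple.

Let $M=P\times\Hilb^\ell(Y)$ be the fine moduli space of the sheaves
$L\otimes I_Z$, and let $\calV$ be the suitably shifted transform of its
universal family. We have proved (1). The universal family satisfies (2). So
does $\calV$, since $\Theta$ and its inverse preserve $\Ext^1$ and apply to
families over $\bbC[t]/(t^2)$.

Finally, pull-back by the dominant rational map
$P\times Y^\ell\dashrightarrow M$ embeds $H^0(M,\Omega_M^1)$ in the space of
regular one-forms on $P\times Y^\ell$ that are invariant under permutations of
the $\ell$ factors. This space has dimension $2+2$.
\end{proof}

We identify $\frakM^+(\sigma)$ with $M$. It is the moduli space denoted by
$\frakM^+(v_1,v_2,\ell_1,\ell_2)$ in \cite{YY1}.

\subsection{Cohomology sheaves of a general complex}

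\begin{prop}\label{prop:key}
Every numerical solution $\sigma$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] For a general $[E_1\xrightarrow{f}E_2]$ in $\frakM^+(\sigma)$, the
map $f$ is injective with stable cokernel or surjective with stable kernel. The
resulting sheaves fill a dense open subset of $M_X^H(v)$.
\item[(b)] There is a numerical solution $\sigma'=(v_1',v_2',\ell_1',\ell_2')$
of the same sign with
\[
\mu(v_1')<\mu(v_1)<\mu(v_2)<\mu(v_2'),\qquad
\rk(\ell_1'v_1')<\rk(\ell_1v_1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Over the generic point of $M$, filter the sheaves $H^{-1}(\calV)$ and
$H^0(\calV)$ by dimension of support, and refine by the Harder-Narasimhan
filtrations of the pure quotients. Extend these filtrations by coherent
subsheaves over all of $M\times X$. List the graded pieces in order as
$\calA_1,\dots,\calA_k$, with those of $H^{-1}(\calV)$ first and placed in
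degree $-1$.

By generic flatness and openness of semi-stability
\cite[\S\S\,1.3 and 2.3]{HL}, there is a dense open set $S\subset M$ over which
the pieces are flat and give the corresponding filtrations on each fiber. On
$S$, additivity gives
\begin{equation}\label{eq:add}
\omega(\calV)=\omega(\calA_1)+\dots+\omega(\calA_k).
\end{equation}
The left side is non-degenerate by Proposition~\ref{prop:family}~(2).

Fix $s\in S$, and write $V=\calV_s=[E_1\xrightarrow{f}E_2]$ and
$A_i=(\calA_i)_s$. The $A_i$ are shifts of non-zero semi-stable sheaves, and
they are the factors of a filtration of $V$. For $i<j$ we have
$\Hom(A_i,A_j)=0$. This follows from purity and semi-stability if the two lie in
the same degree, and it is the vanishing of a negative Ext group otherwise.

\smallskip
{\bf Step 1}. \emph{The Kodaira-Spencer maps $\kappa_i$ of the $\calA_i$ give
an isomorphism}
\[
(\kappa_1,\dots,\kappa_k)\colon T_sM\to\bigoplus_i\Ext^1(A_i,A_i).
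\]

By \eqref{eq:forms} and \eqref{eq:add}, a vector killed by every $\kappa_i$ lies
in the kernel of $\omega(\calV)$. So the map is injective. By
Lemma~\ref{lem:mukai}, the target has dimension at most
$\dim\Ext^1(V,V)=\dim T_sM$.

\smallskip
{\bf Step 2}. \emph{Either $k=1$, or $k=2$ and both $v(A_i)$ are isotropic.}

Consider the linear map
\[
T_sM\to B^{\oplus k},\qquad
\xi\mapsto\bigl(\alpha(\calA_i)(\xi)\bigr)_i
=\bigl(\tau_{A_i}(\kappa_i(\xi))\bigr)_i .
\]
By Step 1 its rank is $\sum_i\rk\tau_{A_i}$. Since the $\calA_i$ are defined on
all of $M\times X$, its coordinates are the values at $s$ of global one-forms on
$M$. Hence $\sum_i\rk\tau_{A_i}\le4$, and Lemma~\ref{lem:tau} gives the claim.

\smallskip
{\bf Step 3}. \emph{If $k=1$, then (a) holds.}

One of $\Ker f$ and $\Coker f$ is zero. The other is semi-stable with the
primitive vector $v$, hence stable. We obtain an injective morphism
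$S\to M_X^H(v)$. By Fact~\ref{fact:moduli} both varieties are irreducible of
dimension $2\ell+2$, so the image contains a dense open set.

\smallskip
{\bf Step 4}. \emph{If $k=2$, then (b) holds.}

If $A_1$ and $A_2$ were in the same degree, \eqref{eq:pair} would give
$\mpr{v^2}\le0$. So $A_1=(\Ker f)[1]$ and $A_2=\Coker f$, and both sheaves are
semi-homogeneous. Write their vectors as $\ell_1'v_1'$ and $\ell_2'v_2'$ with
$v_i'$ positive and primitive. Then $\ell_2'v_2'-\ell_1'v_1'=\ep v$. Squaring,
we find $\ell=m\ell_1'\ell_2'$ with $m=-\mpr{v_1',v_2'}\ge1$.

Jordan-H\"older filtrations of the geometric generic fibers of $\calA_1[-1]$
and $\calA_2$ are defined over a finite extension of $\bbC(S)$. Hence, after
pull-back to a non-empty variety \'etale over $S$, these two families are
filtered by flat families of stable sheaves. There are at most
$\ell_1'+\ell_2'$ factors in all. Each fiber $G$ of a factor is simple with
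isotropic vector, so $\dim\Ext^1(G,G)=2$. By \eqref{eq:forms} the two-form of
each factor has rank at most $2$. The pull-back of $\omega(\calV)$ is the signed
sum of these forms and has rank $2\ell+2$. Therefore
$\ell+1\le\ell_1'+\ell_2'$, that is,
\[
(m-1)\ell_1'\ell_2'+(\ell_1'-1)(\ell_2'-1)\le0 .
\]
Thus $m=1$ and $(\ell_1'-1)(\ell_2'-1)=0$.

Semi-stability of $E_1$ and $E_2$ gives $\mu(v_1')\le\mu(v_1)$ and
$\mu(v_2)\le\mu(v_2')$. So $\sigma'=(v_1',v_2',\ell_1',\ell_2')$ is a numerical
solution of sign $\ep$. Since $V$ is simple, $f\ne0$. Hence
$v(\Ker f)\ne v(E_1)$ and $\sigma'\ne\sigma$. Distinct solutions have no common
vector, so both slope inequalities are strict. In particular $\mu(v_2)<\infty$
and $E_2$ is torsion free. The image of $f$ therefore has positive rank, and
$\rk\Ker f<\rk E_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Uniqueness is Proposition~\ref{prop:unique}. Start from any solution and apply
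Proposition~\ref{prop:key} repeatedly. The rank of $\ell_1v_1$ drops at each
step, so we reach a solution of the same sign that satisfies (a). By
Proposition~\ref{prop:unique}, at most one solution of each sign satisfies (a).
We have shown:
\begin{itemize}
\item[$(*)$] If the sign $\ep$ occurs, exactly one solution
$\sigma=(v_1,v_2,\ell_1,\ell_2)$ of sign $\ep$ satisfies (a). Both slopes of
every other solution of sign $\ep$ lie in the open interval
$J=(\mu(v_1),\mu(v_2))$.
\end{itemize}
This proves (2). For (1) it remains to see that both signs occur.

Take $\sigma$ as in $(*)$ and another solution
$\sigma'=(v_1',v_2',\ell_1',\ell_2')$. The integral isometry
\[
R(x)=-x-2\mpr{x,v_2}v_1-2\mpr{x,v_1}v_2
\]
fixes $v_1$, $v_2$ and $v$, and acts by $-1$ on the orthogonal complement of
$v_1,v_2$. The non-zero real isotropic vectors form two connected half-cones,
one of which consists of the positive ones. As $R(v_1)=v_1$, this half-cone is
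preserved. So $R(v_1')$ and $R(v_2')$, ordered by slope, give a solution
$\sigma''$, and $\sigma''\ne\sigma$.

Let $\lambda$ be a non-zero real linear form vanishing on $v_1$ and $v_2$. The
function $\mu\mapsto\lambda(e^{\mu H})$ has no zero on $J$, so its sign there is
constant. Since $\lambda\circ R=-\lambda$, the slopes of $v_1'$ and $R(v_1')$
cannot both lie in $J$. By $(*)$, one of $\sigma'$ and $\sigma''$ has sign
$-\ep$. \qed

\section{Application to Mukai's conjecture}\label{sec:mukai}

The \emph{index} of a numerical solution is the number $i\in\{1,2\}$ with
$\ell_i=\ell$. When $\ell=1$ either value may be used, provided that it is the
same for all solutions. A solution is \emph{minimal} if $\rk(v_i)$ is as small
as possible, where $i$ is its index.

\begin{thm}\label{thm:mukai}
Let $\sigma$ be a minimal numerical solution of $v$. If $n=1$ and
$v=e^{dH}(2,0,-1)$ with $d\in\bbZ$, choose it among the minimal solutions other
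than
\[
\sigma_0=\bigl(e^{dH}(4,2H,1),\ e^{(d+1)H},\ 1,\ 2\bigr).
\]
Then the following statements hold.
\begin{enumerate}
\item For a general $[E_1\xrightarrow{f}E_2]$ in $\frakM^+(\sigma)$, the map
$f$ is surjective or injective.
\item Its kernel, respectively its cokernel, is stable.
\item A general sheaf in $M_X^H(v)$ has a semi-homogeneous presentation of type
$\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
We must exclude case (b) of Proposition~\ref{prop:key}. Suppose that it gives a
solution $\sigma'$, and let $i$ and $j$ be the indices of $\sigma$ and
$\sigma'$. Write $r,\mu$ for the rank and slope of $v_i$, and $r_p',\mu_p'$ for
those of $v_p'$. Then $\mu_1'<\mu<\mu_2'$, and minimality gives
$1\le r\le r_j'$.

Assume first that $\mu_2'<\infty$, and put $p=3-j$. By \eqref{eq:pair} and
$\mpr{v_1',v_2'}=-1$,
\[
1\le-\mpr{v_i,v_p'}=nrr_p'(\mu-\mu_p')^2
<nrr_p'(\mu_j'-\mu_p')^2=\frac{r}{r_j'},
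\]
which is a contradiction.

Hence $v_2'=(0,0,1)$, and so $v_1'=e^{dH}$ for an integer $d$. The inequalities
$1\le r\le r_j'$ force $j=1$ and $v_i=e^{(d+c)H}$ for an integer $c\ge1$. Now
$\ep v=(0,0,1)-\ell e^{dH}$, and \eqref{eq:basic} gives
\[
(-1)^i=\mpr{v_i,\ep v}=\ell nc^2-1 .
\]
Thus $i=2$ and $\ell nc^2=2$. Since $i\ne j$, we have $\ell\ne1$. So $\ell=2$
and $n=c=1$. This means $v=e^{dH}(2,0,-1)$ and $\sigma=\sigma_0$, contrary to
our choice.
\end{proof}

\begin{rmk}\label{rmk:tie}
Let $n=1$ and $v=e^{dH}(2,0,-1)$. Since $\mpr{(0,0,1),v}=-2$, no solution has
$(0,0,1)$ as its vector of multiplicity $\ell=2$, by \eqref{eq:basic}. Hence both
$\sigma_0$ and $\sigma_1=(e^{dH},(0,0,1),2,1)$ are minimal. The solution
$\sigma_1$ is the one used in the proof of \cite[Theorem 5.2]{YY1}, and
Theorem~\ref{thm:mukai} applies to it. So the theorem covers every $v$ that has
a numerical solution. Both $\sigma_0$ and $\sigma_1$ have sign $-1$, so by
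Proposition~\ref{prop:unique} statement (3) fails for $\sigma_0$. Its exclusion
is therefore necessary.
\end{rmk}

\end{document}
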